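\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thmintro}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}

\begin{document}
\title{The Dirac equation in a Coulomb field: the case of several centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac equation for one electron in the field of at least two fixed point nuclei, for instance the relativistic hydrogen molecular ion. We prove that every component of every bound state is differentially transcendental, for all positions of the nuclei and all subcritical charges. We deduce that the variables cannot be separated in any algebraic coordinate system. We also prove that the separation constant of the nonrelativistic two-centre problem has no relativistic counterpart.
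\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Dirac equation for one electron in the field of fixed nuclei is the basic model of relativistic molecular physics. This paper is about whether it can be solved exactly. Let $a_1,\dots,a_M$ be distinct points of $\R^3$, let $r_j=|x-a_j|$, and let $\nu_1,\dots,\nu_M$ be nonzero real numbers (the nuclear charges times the fine structure constant). For an electron of mass $m$ and energy $E$, the equation is
\begin{equation}\label{eq:D}\tag{D}
\Big(-i\,\boldsymbol{\alpha}\cdot\nabla+m\beta-\sum_{j=1}^M\frac{\nu_j}{r_j}\Big)\psi=E\psi,
\end{equation}
where $\psi$ takes values in $\C^4$ and $\boldsymbol{\alpha},\beta$ are the Dirac matrices in the standard representation. If $|\nu_j|<1$ for all $j$, the operator on the left has a unique self-adjoint extension with domain in $H^{1/2}(\R^3,\C^4)$, see \cite{Nenciu,Klaus} and \cite[Theorem 1]{ELS}. Its eigenfunctions are the \emph{bound states}. They are real analytic away from the nuclei.

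Exact solvability can be understood in three ways.
\begin{itemize}
\item Is a bound state \emph{differentially algebraic}? An analytic function is so called if it generates, together with all its partial derivatives, a field of finite transcendence degree over $\C$. Otherwise it is \emph{differentially transcendental}.\footnote{Differentially algebraic functions include the algebraic, elementary, hypergeometric, Heun, elliptic and Painlev\'e functions, all holonomic functions, and everything obtained from these by finitely many field operations and compositions.}
\item Is a bound state \emph{separable}? By this we mean that, on some open set, there are analytic coordinates $\xi_1,\xi_2,\xi_3$ and an invertible analytic matrix $G$, all algebraic functions of $x$, such that each component of $G\psi$ is a finite sum of products $F_1(\xi_1)F_2(\xi_2)F_3(\xi_3)$. The $F_k$ are arbitrary, so this covers spherical, spheroidal and ellipsoidal coordinates.
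\item When the nuclei lie on a line, is there a \emph{separation constant}, that is, a symmetry operator which takes infinitely many eigenvalues on the local solutions of given energy and axial angular momentum?
\end{itemize}

Let us review what is known. For $M=1$, the equation was solved by Darwin \cite{Darwin} and Gordon \cite{Gordon}, and the three answers are positive. They are also positive for the Schr\"odinger equation with $M=2$. That equation separates in spheroidal coordinates \cite{Burrau,Jaffe}, and the separation constant is the eigenvalue of a second order operator \cite{EH,CJ}, see also \cite{MT}.

For the Dirac equation with $M=2$, no exact bound state has been found. The problem has been treated numerically since the 1970s \cite{MRG}, and the ground state energy of $\mathrm{H}_2^+$ is now known to twenty digits \cite{KS}; see \cite{Ferenc} for a recent computation. Rigorous work has dealt with self-adjointness and with qualitative properties of the eigenvalues \cite{Nenciu,Klaus,BH,ELS}. The closest result to ours is an observation of Gibbons \cite[Section 2.4]{Gibbons} on the classical problem. He asks whether the integrability of Euler's two-centre problem survives in special relativity, and notes that the square of the potential prevents the Hamilton--Jacobi equation from separating in spheroidal coordinates. Conditions for particular separation schemes for Dirac operators in two dimensions are given in \cite{FMR}. Arguments of this kind do not exclude other coordinates, symmetries of high order, or closed forms for special states or special values of the parameters. To our knowledge, the three questions have remained open for $M\geq2$.

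We answer all of them in the negative.

\begin{thmintro}
Assume that $M\geq 2$ and that $0<|\nu_j|<1$ for all $j$.
\begin{enumerate}
\item Each of the four components of each bound state of \eqref{eq:D} is differentially transcendental.
\item No bound state is separable.
\item If the nuclei lie on a line then, for each value of the energy and of the axial angular momentum, the algebra of symmetry operators with algebraic coefficients embeds in $M_2(\C)$. In particular, every such operator, whatever its order, has at most two eigenvalues.
\end{enumerate}
\end{thmintro}

There is no genericity assumption on the parameters. Moreover, the proof of (1) and (2) uses only the behaviour of $\psi$ near one nucleus, so it also applies to scattering states.

The proof takes place on the complex null cone $r_1^2=0$. We rearrange the expansion of $\psi$ at $a_1$ into a series in a coordinate $z$ vanishing on this cone. The coefficients satisfy first order linear equations along the generators of the cone, which are parametrized by a coordinate $w$. The series breaks up into \emph{waves}, and a wave of exponent $p$ begins with $z^{p-1/2}w^{q}$, where $4pq=-\nu_1^2$. Each generator meets the cone $r_2^2=0$, and there the coefficients acquire logarithms. Differentiating with respect to the logarithm turns a wave of exponent $p$ into a nonzero wave of exponent $p+1$. Iteration produces the powers $w^{q}$ for all $q=-\nu_1^2/(4(p+n))$, $n\geq0$. If $\psi$ were differentially algebraic, these exponents would lie in a finitely generated group, and they do not.

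Section~\ref{sec1} gives the expansion at a nucleus and attaches a wave to every bound state. In Section~\ref{sec2}, we continue waves to the second cone and obtain a necessary condition for differential algebraicity. In Section~\ref{sec3}, we show that this condition always fails, and we then treat separability and symmetries.

\section{The Dirac equation with fixed nuclei: local expansion, null coordinates and waves}\label{sec1}

We first describe the solutions of \eqref{eq:D} near a nucleus. We then rewrite the equation in coordinates adapted to the null cone of this nucleus, and introduce the formal solutions used in the rest of the paper.

\subsection{Notation and standing assumption}

We write $\C^4=\C^2\otimes\C^2$. The Pauli matrices are denoted by $\sigma_k$ when they act on the first factor and by $\tau_k$ when they act on the second. The Dirac matrices are $\sigma_k\tau_1$ and $\beta=\tau_3$, and \eqref{eq:D} becomes
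\begin{equation}\label{eq:A}
\sigma\cdot\nabla\psi=A\psi,\qquad A=i\tau_1\Big(E-m\tau_3+\sum_{j=1}^M\frac{\nu_j}{r_j}\Big).
\end{equation}
We regard $A$ as a $2\times2$ matrix. Its diagonal entries are zero.

By a \emph{component} of $\psi$ we mean a function $\psi_{\ell,b}$ obtained by applying a nonzero linear form $\ell=(\ell_1,\ell_2)$ to the first factor and taking the $b$-th coordinate in the second, where $b\in\{1,2\}$. Rotations act on the first factor only, so this notion does not depend on the choice of axes. Dilations change $m$ and $E$ but not the $\nu_j$. We may therefore number the nuclei so that $a_2$ is closest to $a_1$, and normalize as follows.

\begin{assumption}\label{ass}
Throughout the paper, $M\geq2$, the $\nu_j$ are real and nonzero, $a_1=0$, $a_2=(0,0,1)$, and $|a_j|\geq1$ for $j\geq3$. We write $r=r_1$.
\end{assumption}

\begin{defi}
Suppose that $|\nu_1|<1$. An \emph{admissible solution} is a nonzero solution $\psi$ of \eqref{eq:A}, defined on a connected open subset of $\R^3\setminus\{a_1,\dots,a_M\}$ containing a punctured ball $0<r<r_0$, such that $\int_{r<r_0}|\psi|^2r^{-1}dx<\infty$.
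\end{defi}

Admissible solutions are real analytic, by ellipticity. Bound states are admissible, by Kato's inequality $r^{-1}\leq\frac{\pi}{2}\sqrt{-\Delta}$.

\subsection{Expansion at a nucleus}

Suppose that $|\nu_1|<1$. For each integer $\kappa\geq1$, we set
\[
\gamma_\kappa=\sqrt{\kappa^2-\nu_1^2},\qquad p_\kappa=\frac{\gamma_\kappa-\kappa}{2}=-\frac{\nu_1^2}{2(\gamma_\kappa+\kappa)}.
\]
The sequence $(p_\kappa)$ is strictly increasing and lies in $(-\frac12,0)$.

The exponents $\gamma_\kappa$ are familiar from the hydrogen atom. The next result follows from the classical methods of Agmon and Nirenberg \cite{AN} and Kondrat'ev \cite{Kondratiev}. We give the proof because we need the exact form of the terms.

\begin{prop}\label{prop:expansion}
Let $\psi$ be an admissible solution. There are formal solutions of \eqref{eq:A}, not all zero, of the form
\[
\widehat\psi_\kappa=r^{2p_\kappa-1}\sum_{l\geq0}P_{\kappa,l}(x,r)\qquad(\kappa\geq1),
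\]
where $P_{\kappa,l}$ is a $\C^4$-valued homogeneous polynomial of degree $\kappa+l$, such that
\begin{equation}\label{eq:asympt}
\partial_x^{\,\mathbf{k}}\Big(\psi-\sum_{\kappa+l\leq n}r^{2p_\kappa-1}P_{\kappa,l}\Big)=O\big(r^{n-1-|\mathbf{k}|}\big)\qquad(r\to0)
\end{equation}
for all $n\geq0$ and all multi-indices $\mathbf{k}$.
\end{prop}

\begin{proof}
Let $\omega=x/r$ and $K=1-i\sigma\cdot(x\times\nabla)$. We use the following standard facts, see \cite[Section 4.6]{Thaller}. The space $L^2(S^2,\C^4)$ is the orthogonal sum of the finite dimensional subspaces $H_\kappa$ of total angular momentum $\kappa-\frac12$. The self-adjoint operators $K$ and $\sigma\cdot\omega$ preserve $H_\kappa$ and anticommute, and $K^2=\kappa^2$ on $H_\kappa$. The elements of $H_\kappa$ are polynomials in $\omega$ of degree at most $\kappa$. By the Clebsch--Gordan rule, multiplication by a coordinate of $\omega$ raises $\kappa$ by at most one.

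Set $s=\log r$ and $u=r\psi$. Since $(\sigma\cdot x)(\sigma\cdot\nabla)=r\partial_r+1-K$, we have
\[
\partial_su=Tu+Wu,\qquad T=K+i\nu_1(\sigma\cdot\omega)\tau_1,
\]
where the matrix $W$ is analytic in $x$ near $0$ and vanishes at $0$. We write $W=\sum_{n\geq1}r^nW_n(\omega)$ for its Taylor series. On $H_\kappa$ we have $T^2=\gamma_\kappa^2$, and the projections $\frac12(1\pm T/\gamma_\kappa)$ are bounded uniformly in $\kappa$. Hence $T$ is self-adjoint for an equivalent Hilbert norm, which we use from now on. Its spectrum is contained in $\{\pm\gamma_\kappa\}$.

\emph{Formal solutions.} Let $\Phi_{\kappa,0}\in\ker(T-\gamma_\kappa)$. For $l\geq1$, the number $\gamma_\kappa+l$ is not an eigenvalue of $T$, since the $2p_\kappa$ are distinct modulo $\Z$. So the relations
\[
(\gamma_\kappa+l-T)\Phi_{\kappa,l}=\sum_{n=1}^{l}W_n\Phi_{\kappa,l-n}
\]
define a formal solution $\sum_l r^{\gamma_\kappa+l}\Phi_{\kappa,l}$. By induction, $\Phi_{\kappa,l}\in H_1\oplus\dots\oplus H_{\kappa+l}$. Thus $P_{\kappa,l}=r^{\kappa+l}\Phi_{\kappa,l}$ is a homogeneous polynomial in $(x,r)$. It remains to choose the $\Phi_{\kappa,0}$.

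\emph{A weighted estimate.} Let $\|y\|_\mu^2=\int e^{-2\mu s}\|y(s)\|^2ds$. We write $y\in L^2_\mu$ if this integral converges at $-\infty$. Suppose that $y\in L^2_\mu$ is smooth and vanishes for large $s$, and that $F=(\partial_s-T)y\in L^2_{\mu'}$, where $\mu'\geq\mu$ is at distance $d>0$ from the spectrum of $T$. Then
\begin{equation}\label{eq:mellin}
y=\sum_{\mu<\lambda<\mu'}e^{\lambda s}\Phi_\lambda+\widetilde y,\qquad \Phi_\lambda\in\ker(T-\lambda),\qquad \|\widetilde y\|_{\mu'}\leq d^{-1}\|F\|_{\mu'}.
\end{equation}
Indeed, the Fourier transform in $s$ gives a solution $\widetilde y$ of $(\partial_s-T)\widetilde y=F$ with this bound. Each spectral component of $y-\widetilde y$ has the form $e^{\lambda s}\Phi_\lambda$. If it is nonzero, integrability at $-\infty$ gives $\lambda>\mu$, and integrability at $+\infty$ gives $\lambda<\mu'$.

\emph{The expansion.} Set $U_n=\sum_{\kappa+l\leq n}r^{\gamma_\kappa+l}\Phi_{\kappa,l}$. We choose the $\Phi_{\kappa,0}$ inductively so that $u-U_n\in L^2_n$. For $n=0$, this is admissibility. Assume it for $n$, and let $U'$ be the sum of the terms with $\kappa\leq n$ and $\kappa+l\leq n+1$. Then $u-U'\in L^2_n$ and, for some $\varepsilon>0$,
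\[
(\partial_s-T)(u-U')=W(u-U')+O(r^{n+1+\varepsilon})\in L^2_{n+1}.
\]
The only possible eigenvalue of $T$ in $[n,n+1]$ is $\gamma_{n+1}$. Applying \eqref{eq:mellin} to a cut-off of $u-U'$, we find $\Phi_{n+1,0}$ such that $u-U_{n+1}\in L^2_{n+1}$.

Now $(\sigma\cdot\nabla-A)(\psi-r^{-1}U_n)$ is $O(r^{n-2})$, and each derivative costs one power of $r$. Interior elliptic estimates on dyadic shells, rescaled to unit size, give \eqref{eq:asympt}.

\emph{Nonvanishing.} Suppose that all the $\Phi_{\kappa,0}$ vanish, so that $u\in L^2_\mu$ for all $\mu$. Choose $s_1<\log r_0-1$ such that $\|W\|\leq\frac18$ for $s\leq s_1+1$. Let $\chi(s)$ be smooth, equal to $1$ for $s\leq s_1$ and to $0$ for $s\geq s_1+1$. For large $\mu\in\frac12+\Z$ we have $d\geq\frac14$, and \eqref{eq:mellin} with $\mu'=\mu$ gives
\[
\|\chi u\|_\mu\leq4\|\chi'u\|_\mu+\tfrac12\|\chi u\|_\mu.
\]
Hence $\|\chi u\|_\mu=O(e^{-\mu s_1})$. Letting $\mu\to\infty$, we get $u=0$ for $s<s_1$. By analyticity $\psi=0$, which is excluded.
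\end{proof}

\subsection{Null coordinates and waves}\label{sec:waves}

Let $(\rho,\varphi,x_3)$ be cylindrical coordinates, and set
\[
z=x_3+i\rho,\qquad w=x_3-i\rho,\qquad\text{so that}\qquad r_1^2=zw,\qquad r_2^2=(1-z)(1-w).
\]
Let $e_\pm=(1,\pm i)^{\mathsf T}$. We define $\C^2$-valued functions $f,g$ by
\begin{equation}\label{eq:gauge}
\psi=(w-z)^{-1/2}\,e^{-i\sigma_3\varphi/2}\,(e_+\otimes f+e_-\otimes g).
\end{equation}
Conjugation by $\rho^{-1/2}e^{-i\sigma_3\varphi/2}$ turns $\sigma\cdot\nabla$ into
\[
\sigma_1\partial_\rho+\sigma_2\rho^{-1}\partial_\varphi+\sigma_3\partial_{x_3}=(\sigma_3+i\sigma_1)\partial_z+(\sigma_3-i\sigma_1)\partial_w+\sigma_2\rho^{-1}\partial_\varphi.
\]
We have $\sigma_2e_\pm=\pm e_\pm$, $(\sigma_3\pm i\sigma_1)e_\pm=0$ and $(\sigma_3\pm i\sigma_1)e_\mp=2e_\pm$. Therefore \eqref{eq:A} is equivalent to
\begin{equation}\label{eq:system}
2\partial_zg=B^-f,\qquad 2\partial_wf=B^+g,\qquad\text{where}\quad B^\pm=A\mp\frac{2i}{w-z}\,\partial_\varphi.
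\end{equation}

We now treat $z$ and $w$ as independent variables, and expand in powers of $z$ for $0<w<1$ and $\varphi\in\R$. For $j\geq2$, we use the branch of $r_j$ equal to $|a_j|$ at $z=w=0$. Set
\[
t=\sqrt{1-w},
\]
and let $\cO$ be the ring of complex valued real analytic functions of $(t,\varphi)\in(-1,1)\times\R$. Every real power of $w=1-t^2$ is a unit of $\cO$. For $j\geq3$ and $z=0$, the real part of $r_j^2$ is $|a_j|^2-w\,a_{j}\cdot a_2$, which is positive for $0\leq w\leq1$ by Assumption~\ref{ass}. So the Taylor coefficients of $1/r_j$ in $z$ belong to $\cO$. Since $1/r_2=t^{-1}(1-z)^{-1/2}$, we obtain $B^\pm=\sum_{l\geq0}B_l^\pm z^{(l-1)/2}$, where each $tB_l^\pm$ is a matrix differential operator in $\varphi$ with coefficients in $\cO$. The first terms are
\begin{equation}\label{eq:B}
B_0^\pm=B_0:=i\nu_1w^{-1/2}\tau_1,\qquad B_1^\pm=\frac{i\nu_2}{t}\,\tau_1+A_1\mp\frac{2i}{w}\,\partial_\varphi,\qquad B_2^\pm=0,
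\end{equation}
where $A_1\in M_2(\cO)$ has zero diagonal.

The following formal solutions are progressing wave expansions, as in \cite{Ludwig}, along a characteristic on which the equation itself is singular.

\begin{defi}
Let $p\in\R\setminus\frac12\Z$. A \emph{wave of exponent $p$} is a formal solution of \eqref{eq:system} of the form
\[
f=\sum_{k\geq0}f_k\,z^{p+(k-1)/2},\qquad g=\sum_{k\geq0}g_k\,z^{p+k/2},
\]
where the $f_k,g_k$ are real analytic $\C^2$-valued functions of $(w,\varphi)\in(0,1)\times\R$.
\end{defi}

We set
\[
q(p)=-\frac{\nu_1^2}{4p}.
\]
Comparing coefficients and using $B_0^2=-\nu_1^2/w$, we find that \eqref{eq:system} is equivalent to the relations
\begin{align}
(2p+k)\,g_k&=\sum_{l=0}^kB^-_{k-l}f_l,\label{eq:gk}\\
\Big(\partial_w-\frac{q(p+k/2)}{w}\Big)f_k&=\sum_{l=0}^{k-1}\sum_{n=l}^{k}\frac{B^+_{k-n}B^-_{n-l}f_l}{2(2p+n)}.\label{eq:fk}
\end{align}
In particular,
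\[
f_0=c(\varphi)\,w^{q(p)}.
\]
We call $c$ the \emph{amplitude} of the wave. It may be zero.

Let $\psi$ be an admissible solution. We substitute $r=z^{1/2}w^{1/2}$, $x_3=\frac{z+w}{2}$ and $x_1\pm ix_2=\frac{z-w}{2i}e^{\pm i\varphi}$ in Proposition~\ref{prop:expansion}, and get
\begin{equation}\label{eq:double}
\widehat\psi_\kappa\in(zw)^{p_\kappa-1/2}\;\C[e^{\pm i\varphi}][[z^{1/2},w^{1/2}]]^4.
\end{equation}
We fix $\kappa$ such that $\widehat\psi_\kappa\neq0$. We define $(f,g)$ by \eqref{eq:gauge} with $\widehat\psi_\kappa$ in place of $\psi$, expanding $(w-z)^{1/2}$ in powers of $z/w$. This is a formal solution of \eqref{eq:system}. Its coefficients with respect to $z$ have entries in $w^{p_\kappa}\,\C[e^{\pm i\varphi/2}]((w^{1/2}))$.

\begin{lem}\label{lem:attached}
These coefficients converge for small $w>0$ and extend analytically to $(0,1)\times\R$. They define a wave with nonzero amplitude, which we call the wave \emph{attached to} $\psi$.
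\end{lem}

\begin{proof}
No exponent of $z$ in $g$ is zero. So the first equation of \eqref{eq:system} shows that $f\neq0$ and that, if $z^{p-1/2}$ is the lowest power in $f$, then $g$ contains no power lower than $z^p$. Here $p\in p_\kappa+\frac12\Z$, so $p\notin\frac12\Z$, and \eqref{eq:gk} and \eqref{eq:fk} hold formally.

The expansions in $w$ of the $B_l^\pm$ converge locally uniformly for small $|w|>0$ and $|\operatorname{Im}\varphi|<1$. Suppose that the same holds for $f_0,\dots,f_{k-1}$. For all $\mu$ but at most one, the coefficient of $w^\mu$ in $f_k$ is the coefficient of $w^{\mu-1}$ in the right-hand side of \eqref{eq:fk}, divided by $\mu-q(p+k/2)$. Hence $f_k$ converges in the same way. The linear equation \eqref{eq:fk} then extends $f_k$ to $(0,1)\times\R$, and \eqref{eq:gk} does the same for $g_k$.
\end{proof}

For a wave $(f,g)$ and a pair $(\ell,b)$, we define the \emph{component series}
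\begin{equation}\label{eq:h}
h=\ell_+f^{(b)}+\ell_-g^{(b)}=\sum_{k\geq0}h_k\,z^{p+(k-1)/2},\qquad \ell_\pm=\ell_1e^{-i\varphi/2}\pm i\ell_2e^{i\varphi/2},
\end{equation}
where $f^{(b)}$ is the $b$-th entry of $f$. Neither $\ell_+$ nor $\ell_-$ vanishes identically. For the wave attached to $\psi$, the series $h$ is $(w-z)^{1/2}$ times the $(\ell,b)$-component of $\widehat\psi_\kappa$.

\section{Continuation to the second null cone and a transcendence criterion}\label{sec2}

In this section we construct a derivation $\cN$ which raises the exponent of a wave by one. We then show that a differentially algebraic component of $\psi$ gives rise to a finitely generated field stable under $\cN$. Such a field contains few powers of $w$, and this is the criterion that we will apply in Section~\ref{sec3}.

\subsection{Logarithms on the second cone}

The line $z=0$ meets the cone $r_2^2=0$ at $t=0$. The function $\log t$ is transcendental over $\cO$: in a polynomial relation, cancel the largest common power of $t$ and let $t\to0$. So the fraction field of $\cO[\log t]$ carries a derivation
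\[
\cN=\frac{\partial}{\partial\log t}
\]
which vanishes on $\cO$. It commutes with $\partial_t$ and $\partial_\varphi$, hence with $\partial_w$ and with the $B_l^\pm$. We let it act coefficientwise on series in $z$.

\begin{prop}\label{prop:shift}
Let $(f,g)$ be a wave of exponent $p$ and amplitude $c$. The entries of $f_k$ and $tg_k$ belong to $\cO[\log t]$, and $\cN(f,g)$ is a wave of exponent $p+1$ and amplitude
\[
\frac{\nu_2^2}{2p+1}\,c.
\]
\end{prop}

\begin{proof}
Set $q_k=q(p+k/2)$. Since $\partial_t=-2t\partial_w$, equation \eqref{eq:fk} reads
\begin{equation}\label{eq:fkt}
t\partial_t\big(w^{-q_k}f_k\big)=-w^{-q_k}\sum_{l=0}^{k-1}\sum_{n=l}^k\frac{(tB^+_{k-n})(tB^-_{n-l})f_l}{2p+n}.
\end{equation}
Every $a\in\cO$ can be written $a=a|_{t=0}+t\partial_t\widetilde a$ with $\widetilde a\in\cO$. Then
\[
a\log^nt=t\partial_t\Big(\frac{a|_{t=0}}{n+1}\log^{n+1}t+\widetilde a\log^nt\Big)-n\,\widetilde a\log^{n-1}t.
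\]
By induction on $n$, the operator $t\partial_t$ is surjective on $\cO[\log t]$. The analytic functions that it annihilates depend on $\varphi$ only, so they lie in $\cO$. The first assertion now follows from \eqref{eq:fkt} and \eqref{eq:gk}, by induction on $k$. In particular, $\cN(f,g)$ is defined, and it is a formal solution of \eqref{eq:system}.

We compute its first terms with \eqref{eq:B}. We have $f_0\in\cO^2$. For $k=1$, each term on the right of \eqref{eq:fkt} contains the factor $tB_0$, which vanishes at $t=0$. Hence $f_1\in\cO^2$. For $k=2$, the right-hand side is therefore in $\cO^2$, and the only term that can be nonzero at $t=0$ is the one with $l=0$ and $n=1$. Its value there is
\[
-\frac{(i\nu_2\tau_1)^2}{2p+1}\,c=\frac{\nu_2^2}{2p+1}\,c.
\]
Consequently $\cN f_0=\cN f_1=0$ and $\cN f_2=\frac{\nu_2^2}{2p+1}\,c\,w^{q(p+1)}$. By \eqref{eq:gk}, we also have $\cN g_0=\cN g_1=0$.
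\end{proof}

\begin{rem}
The exponent $q(p)$ comes from the square of $\nu_1/r_1$, and the logarithm comes from the square of $\nu_2/r_2$. Both squares are absent from the Schr\"odinger equation, and the second is absent when $M=1$. This is why our argument does not apply to these two solvable problems.
\end{rem}

\subsection{Consequences of differential algebraicity}

Let $\F$ be a field containing $\C$. We denote by $\F((z^\R))$ the field of series $\sum c_\lambda z^\lambda$ with $c_\lambda\in\F$ and well-ordered support in $\R$. We write $v$ for its valuation and $\theta$ for the $\F$-linear derivation $z\partial_z$. For $Q\in\C[Y_0,\dots,Y_n]$, we abbreviate $Q(y,\theta y,\dots,\theta^ny)$ to $Q(y)$. We will use several times that a subextension of a finitely generated field extension is finitely generated.

The next lemma is a form of classical results of Hurwitz \cite{Hurwitz}, Ostrowski \cite{Ostrowski}, and Grigoriev and Singer \cite{GS}; see also \cite{Matusinski}. We include a proof, because our field $\F$ is large and our supports may a priori have accumulation points.

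\begin{lem}\label{lem:hahn}
Let $y\in\F((z^\R))$ be a zero of a nonzero element of $\C[Y_0,\dots,Y_n]$. Then the coefficients of $y$ generate a finitely generated extension of $\C$.
\end{lem}

\begin{proof}
We may assume that the support of $y$ is infinite. Let $\lambda_0<\lambda_1<\cdots$ be its first elements, indexed by the nonnegative integers, and let $c_0,c_1,\dots$ be the corresponding coefficients. Set
\[
y_k=\sum_{l<k}c_lz^{\lambda_l},\qquad D_k=\{u\in\F((z^\R)) : v(u-y)\geq\lambda_k\}.
\]
Call a polynomial $Q$ \emph{stable} if, for some $k$, the series $Q(u)$ with $u\in D_k$ are nonzero and all have the same leading term. Nonzero constants are stable, and a polynomial vanishing at $y$ is not.

Let $Q$ be a nonzero unstable polynomial of minimal total degree. Choose $k_0$ such that each nonzero $Q_j=\partial Q/\partial Y_j$ has a constant leading term $b_jz^{\mu_j}$ on $D_{k_0}$. Let $\mu=\min\mu_j$ and $I(X)=\sum_{\mu_j=\mu}b_jX^j$. Since $I\neq0$, we may assume that $I(\lambda_k)\neq0$ for $k\geq k_0$. If $u$ and $u+\varepsilon$ lie in $D_{k_0}$ and $\varepsilon$ has leading term $cz^\eta$, then
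\begin{equation}\label{eq:meanvalue}
Q(u+\varepsilon)-Q(u)=\sum_j\theta^j\varepsilon\int_0^1Q_j(u+s\varepsilon)\,ds=I(\eta)\,c\,z^{\eta+\mu}+\text{higher terms}.
\end{equation}
Indeed, the integral of a polynomial in $s$ is a linear combination of its values at rational points, with rational weights of sum $1$, and $u+s\varepsilon\in D_{k_0}$ for $s\in\Q$.

For $k\geq k_0$ we have $v(Q(y_k))\geq\lambda_k+\mu$. Otherwise \eqref{eq:meanvalue} would show that $Q$ has a constant leading term on $D_k$. Applying \eqref{eq:meanvalue} to $y_k$ and $y_{k+1}$, we conclude that
\begin{equation}\label{eq:leading}
\text{the leading term of $Q(y_k)$ is } -I(\lambda_k)\,c_k\,z^{\lambda_k+\mu}.
\end{equation}
By induction, every $c_k$ lies in the field generated over $\C$ by $c_0,\dots,c_{k_0-1}$ and the $b_j$.

It remains to show that the $c_k$ are all the nonzero coefficients of $y$. For this it suffices to prove that $\lambda=\lim\lambda_k$ is infinite. Suppose that it is finite. By \eqref{eq:leading}, the number $\lambda_k+\mu$ is a sum of at most $\deg Q$ numbers $\lambda_l$ with $l<k$. Along a subsequence, the number of summands is constant, and each index $l$ is either constant or tends to infinity. Subtracting this identity from its limit, we get $\lambda-\lambda_k=\sum(\lambda-\lambda_l)$, where the sum runs over the nonconstant indices. This sum is either empty or larger than $\lambda-\lambda_k$. Both cases are impossible.
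\end{proof}

Let $\mathcal C$ be the fraction field of the ring of complex valued real analytic functions of $\varphi\in\R$. A \emph{power sum} is a finite sum $\sum_{\lambda\in\R}c_\lambda(\varphi)w^\lambda$ with $c_\lambda\in\mathcal C$. Its \emph{exponents} are the $\lambda$ with $c_\lambda\neq0$. They are well defined, because distinct powers of $w$ are linearly independent over $\mathcal C$.

\begin{prop}\label{prop:criterion}
Let $\psi$ be an admissible solution, and let $h$ be the $(\ell,b)$-component series of the attached wave. If $\psi_{\ell,b}$ is differentially algebraic, then there is a finitely generated subgroup $\Gamma$ of $\R$ with the following property: whenever $\cN^nh_k$ is a power sum, its exponents lie in $\Gamma$.
\end{prop}

\begin{proof}
Let $\vartheta\in(0,\pi)$ be the polar angle, so that $z=re^{i\vartheta}$ and $w=re^{-i\vartheta}$. The vector field $\theta=z\partial_z=\frac12(r\partial_r-i\partial_\vartheta)$ has coefficients in $\C(x,\rho)$. Hence the functions $\theta^j\psi_{\ell,b}$ lie in a field of finite transcendence degree over $\C$, and $Q(\psi_{\ell,b})=0$ for some nonzero $Q$ with complex coefficients.

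Let $y$ be the $(\ell,b)$-component of $\sum_\kappa\widehat\psi_\kappa$, written as in \eqref{eq:double}. It is a series of monomials $z^\lambda w^\mu=r^{\lambda+\mu}e^{i(\lambda-\mu)\vartheta}$, with finitely many terms below any given total degree. By \eqref{eq:asympt}, $Q(y)$ is an asymptotic expansion of the zero function. The monomials are linearly independent, so $Q(y)=0$.

All the exponents $\lambda,\mu$ in $y$ lie in $\{p_\kappa+\frac{k-1}{2} : \kappa\geq1,\ k\geq0\}$. This set is well-ordered, since $(p_\kappa)$ is increasing. So we may regard $y$ as an element of $\F((z^\R))$, where $\F=\C(e^{i\varphi/2})((w^\R))$. The relation $Q(y)=0$ still holds there, since each of its coefficients is given by the same finite sum. By Lemma~\ref{lem:hahn}, the coefficients of $y$ lie in a finitely generated extension of $\C$.

The $p_\kappa$ are distinct modulo $\frac12\Z$. So the coefficients of the component of a single $\widehat\psi_\kappa$ are among those of $y$. After adjoining $w^{1/2}$, we get a finitely generated field containing all the $h_k$. Summation of convergent series preserves algebraic relations. Hence the analytic functions $h_k$ all lie in $\C(h_0,\dots,h_{k_0})$ for some $k_0$.

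By Proposition~\ref{prop:shift}, each $h_k$ is annihilated by a power of $\cN$. So the field generated over $\C$ by the $\cN^nh_k$ with $n\geq0$ and $k\leq k_0$ is finitely generated. It is stable under $\cN$, and therefore contains $\cN^nh_k$ for all $n$ and $k$.

The power sums in this field generate a subfield, which is already generated by finitely many of them. Let $\Gamma$ be the group generated by the exponents of these finitely many power sums. Any power sum $u$ in the field satisfies $Du=D'$, where $D\neq0$ and $D'$ are power sums with exponents in $\Gamma$. Let $u'$ be the sum of the terms of $u$ with exponent outside $\Gamma$. Then $Du'=0$, so $u'=0$.
\end{proof}

\section{Differential transcendence and nonseparability: main results}\label{sec3}

The first two parts of the Main Theorem are special cases of the following statements.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, and if $|\nu_1|<1$, every component of every admissible solution is differentially transcendental.
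\end{thm}

\begin{cor}\label{cor:sep}
No admissible solution is separable.
\end{cor}

To state the third part precisely, suppose that all the nuclei lie on the $x_3$-axis. Then $A$ does not depend on $\varphi$. Under \eqref{eq:gauge}, the axial angular momentum $J_3=-i\partial_\varphi+\sigma_3/2$ becomes $-i\partial_\varphi$. We fix its value $j_3$ and replace $\partial_\varphi$ by $ij_3$, so that the $B^\pm$ are matrices of algebraic functions of $z$ and $w$. Let
\[
\cD(f,g)=(2\partial_wf-B^+g,\ 2\partial_zg-B^-f).
\]
Let $\cA$ be the ring of $4\times4$ matrices of linear differential operators in $z,w$ with coefficients in the algebraic closure of $\C(z,w)$. A \emph{symmetry} is an $S\in\cA$ such that $\cD S\in\cA\cD$. It is \emph{trivial} if $S\in\cA\cD$. The \emph{symmetry algebra} is the quotient of the algebra of symmetries by the ideal of trivial ones. In particular, every differential operator with algebraic coefficients that commutes with $J_3$ and with the Hamiltonian defines a symmetry.

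\begin{thm}\label{thm:sym}
Under Assumption~\ref{ass}, and if the nuclei lie on a line, the symmetry algebra embeds in $M_2(\C)$ for all values of $m$, $E$ and $j_3$.
\end{thm}

\begin{rem}
(i) By the Cayley--Hamilton theorem, every symmetry satisfies a monic quadratic equation with constant coefficients on the space of solutions. So it cannot provide a separation constant. The symmetry algebra is not always reduced to $\C$: for $m=0$, it contains the chirality $\tau_1$.

(ii) Theorem~\ref{thm:main} concerns the wave functions. It says nothing about the arithmetic nature of the eigenvalues, or about their dependence on the positions of the nuclei.
\end{rem}

We will deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:criterion}. For this, we need to know which powers of $w$ occur at the beginning of a component series.

\subsection{Preliminary results on the exponents}

\begin{lem}\label{lem:first}
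Let $(f,g)$ be a wave of exponent $p$ and amplitude $c$, let $h$ be given by \eqref{eq:h}, and set $J(p)=q(p)-p-\frac12$.
\begin{enumerate}
\item We have $h_0=\ell_+c^{(b)}w^{q(p)}$.
\item Suppose that $c^{(b)}=0$ and $J(p)\neq0$, and let $d(\varphi)$ be the other entry of $c$. Then
\[
h_1=\frac{\nu_1}{2pJ(p)}\big(\ell_+d'+iJ(p)\,\ell_-d\big)\,w^{q(p)-1/2}+e(\varphi)\,w^{q(p+1/2)}
\]
for some analytic function $e$, and the two exponents of $w$ are distinct.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. For the second, write $q=q(p)$ and $q_1=q(p+\frac12)$. We have $h_1=\ell_+f_1^{(b)}+\ell_-g_0^{(b)}$, and \eqref{eq:gk} gives $g_0^{(b)}=\frac{i\nu_1}{2p}\,d\,w^{q-1/2}$.

A product of two $2\times2$ matrices with zero diagonal is diagonal. Since $c^{(b)}=0$, only the terms of \eqref{eq:B} that contain $\partial_\varphi$ contribute to the following two entries:
\[
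(B_1^+B_0f_0)^{(b)}=2\nu_1d'\,w^{q-3/2},\qquad (B_0B_1^-f_0)^{(b)}=-2\nu_1d'\,w^{q-3/2}.
\]
So \eqref{eq:fk} for $k=1$ gives
\[
(w\partial_w-q_1)f_1^{(b)}=\frac{\nu_1}{2p(2p+1)}\,d'\,w^{q-1/2}.
\]
From $2pq=(2p+1)q_1=-\nu_1^2/2$ we get $(2p+1)(q-\frac12-q_1)=J(p)\neq0$. Hence $f_1^{(b)}$ is the sum of $\frac{\nu_1}{2pJ(p)}d'w^{q-1/2}$ and of a function of $\varphi$ times $w^{q_1}$.
\end{proof}

\begin{lem}\label{lem:arith}
Let $p\in\R\setminus\Z$. A finitely generated subgroup of $\R$ contains $q(p+n)$ for only finitely many integers $n\geq0$.
\end{lem}

\begin{proof}
Otherwise, infinitely many of the numbers $1/(p+n)$ generate a finitely generated group. If $p$ is transcendental, this is impossible, because these numbers are linearly independent over $\Q$. If $p$ is algebraic, there is an integer $D\geq1$ such that $D/(p+n)$ is an algebraic integer for all these $n$. Its norm from $\Q(p)$ to $\Q$ is a nonzero integer which tends to $0$ as $n\to\infty$, a contradiction.
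\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sep}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\psi_{\ell,b}$ is differentially algebraic. Let $(f,g)$ be the attached wave, with exponent $p$ and amplitude $c\neq0$. Let $h$ and $\Gamma$ be as in Proposition~\ref{prop:criterion}. By Proposition~\ref{prop:shift}, $\cN^n(f,g)$ is a wave of exponent $p+n$ and amplitude
\[
\frac{\nu_2^{2n}}{(2p+1)(2p+3)\cdots(2p+2n-1)}\,c.
\]
The first two coefficients of its component series are $\cN^nh_{2n}$ and $\cN^nh_{2n+1}$.

Assume first that $c^{(b)}\neq0$. By Lemma~\ref{lem:first}(1), $\cN^nh_{2n}$ is a power sum with exponent $q(p+n)$. Hence $q(p+n)\in\Gamma$ for all $n\geq0$.

Assume now that $c^{(b)}=0$, so that the other entry $d$ is nonzero. The function $\ell_+d'+iJ\ell_-d$ vanishes identically for at most one value of $J$, and $J(p+n)\to-\infty$. By Lemma~\ref{lem:first}(2), for all large $n$, $\cN^nh_{2n+1}$ is a power sum having $q(p+n)-\frac12$ as an exponent.

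In both cases, $q(p+n)\in\Gamma+\frac12\Z$ for all large $n$. This contradicts Lemma~\ref{lem:arith}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Suppose that the entries of $\Psi=G\psi$ are finite sums of products, on a box in the coordinates $\xi$. For $k=1,2,3$, let $V_k$ be the vector space spanned by the restrictions of these entries to the lines on which only $\xi_k$ varies. It is a finite dimensional space of analytic functions, and the entries of $\Psi$ lie in $V_1\otimes V_2\otimes V_3$.

The matrix $\sigma\cdot\nabla\xi_1$ is invertible, since its square is $|\nabla\xi_1|^2$. So \eqref{eq:A} can be written
\[
\partial_{\xi_1}\Psi=G_0\Psi+G_2\,\partial_{\xi_2}\Psi+G_3\,\partial_{\xi_3}\Psi,
\]
with matrices $G_0,G_2,G_3$ that are analytic and algebraic in $\xi$. Restrict this identity to the lines on which only $\xi_1$ varies. The entries of $\Psi$, $\partial_{\xi_2}\Psi$ and $\partial_{\xi_3}\Psi$ restrict to elements of $V_1$. Hence the derivative of each element of $V_1$ is a linear combination of elements of $V_1$ with coefficients algebraic in $\xi_1$. So the elements of $V_1$ are differentially algebraic, and likewise those of $V_2$ and $V_3$. It follows that the components of $\psi$ are differentially algebraic on the box, hence everywhere by analytic continuation. This contradicts Theorem~\ref{thm:main}.
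\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

We use waves proportional to $e^{ij_3\varphi}$, and we omit this factor. By \eqref{eq:gk} and \eqref{eq:fk}, such a wave exists for every irrational exponent $p$ and every amplitude $c\in\C^2$.

We first let symmetries act on waves. We view algebraic functions of $w$ as convergent Puiseux series in $t>0$. We embed the algebraic closure of $\C(z,w)$ in the field of Puiseux series in $z$ over these functions, extending the expansions of Section~\ref{sec:waves}. The derivation $\cN$ extends to polynomials in $\log t$ over the Puiseux series in $t$, and it commutes with every element of $\cA$.

If $S$ is a symmetry and $(f,g)$ is a wave of irrational exponent $p$, then $S(f,g)$ is a formal solution of \eqref{eq:system}. Its exponents lie in finitely many classes of $p+\Q$ modulo $\frac12\Z$. The terms in each class form a solution, whose coefficients extend to $0<w<1$ by \eqref{eq:gk} and \eqref{eq:fk}. So $S(f,g)$ is a finite sum of waves.

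Let $S$ be nontrivial, and write $S(f,g)=(\widetilde f,\widetilde g)$. We eliminate $\partial_wf$ and $\partial_zg$ by means of \eqref{eq:system}. After changing $S$ by a trivial symmetry, we obtain
\[
\widetilde f=\sum_{n\geq0}P_n\,(z\partial_z)^nf+\sum_{n\geq0}Q_n\,(w\partial_w)^ng,
\]
where the sums are finite and the $P_n,Q_n$ are $2\times2$ matrices of algebraic functions. They are not all zero. Indeed, $B^+$ is invertible, because $B_0$ is, and the relation $B^+\widetilde g=2\partial_w\widetilde f$, which holds modulo $\cD$, would otherwise show that $S$ is trivial.

Let $\delta\in\Q$ be the smallest valuation in $z$ of the entries of the $P_n$ and of the $z^{1/2}Q_n$. Let $\overline P_n$ and $\overline Q_n$ be the coefficients of $z^\delta$ in these matrices. For a wave of exponent $p$ and amplitude $c$, we have $g_0=B_0f_0/(2p)$, and therefore
\begin{equation}\label{eq:symbol}
\widetilde f=\Sigma(p,w)\,c\,w^{q(p)}z^{p+\delta-1/2}+\text{higher terms},
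\end{equation}
where
\[
\Sigma(p,w)=\sum_n\overline P_n\Big(p-\frac12\Big)^n+\frac1{2p}\sum_n\overline Q_nB_0\Big(q(p)-\frac12\Big)^n.
\]
The first sum is a polynomial in $p$, and the second term is a polynomial in $1/p$ without constant term. They are not both zero. So $\Sigma$ is a nonzero Laurent polynomial in $p$, with coefficients algebraic in $w$.

The wave of exponent $p+\delta$ occurring in $S(f,g)$ has a constant amplitude. By \eqref{eq:symbol}, $\Sigma(p,w)$ is therefore a constant matrix times $w^{q(p+\delta)-q(p)}$. Hence $q(p+\delta)-q(p)$ is rational for all but finitely many irrational $p$. This forces $\delta=0$, and then $\Sigma=\Sigma(p)$ does not depend on $w$.

We now compare the coefficients of $z^{p+1/2}$ in the first halves of the two sides of $\cN S(f,g)=S\cN(f,g)$. By Proposition~\ref{prop:shift} and \eqref{eq:symbol}, we get
\[
\frac{\nu_2^2}{2p+1}\,\Sigma(p)\,c=\frac{\nu_2^2}{2p+1}\,\Sigma(p+1)\,c
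\]
for all irrational $p$ and all $c\in\C^2$. A periodic Laurent polynomial is constant. So $\Sigma$ is a nonzero constant matrix, which we denote by $\Sigma_S$. For trivial $S$, we set $\Sigma_S=0$.

We have shown that $S$ maps a wave of irrational exponent $p$ and amplitude $c$ to a wave of exponent $p$ and amplitude $\Sigma_Sc$, plus finitely many waves of larger irrational exponents. This property determines $\Sigma_S$, and shows that $S\mapsto\Sigma_S$ is a homomorphism of algebras. Its kernel consists of the trivial symmetries. \qed

\end{document}
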